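\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The cone property does not imply rectifiability in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Don, Le Donne, Moisala and Vittone introduced a notion of rectifiability in Carnot groups based on the avoidance of an open dilation-invariant cone, and left open whether it is weaker than intrinsic Lipschitz rectifiability. We prove that it is strictly weaker in every non-abelian Carnot group, and that it does not even force codimension one. In a group of step $s\geq2$ and homogeneous dimension $Q$, the supremum of the dimensions of sets with a cone property is $Q-\kappa$, where $\kappa$ is a recurrence exponent of S\'ark\"ozy type and
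\[
0<\varepsilon(s)\leq\kappa\leq\min\{1/2,\,1/\log s\}.
\]
The number $Q-\kappa$ is also the exact threshold for Marstrand's conical density theorem. Among the directions outside the commutator subgroup, those that force rectifiability are precisely the horizontal ones. On the positive side, a closed set that has a cone property and disconnects the group is rectifiable.
\end{abstract}
\maketitle

\section{Introduction}
A subset of $\R^n$ that misses a fixed open cone, translated to any of its points, lies in a Lipschitz graph of codimension one. This elementary fact is behind most rectifiability criteria, see \cite[Chapter 15]{Mat}. Its measure-theoretic counterpart is the conical density theorem, which goes back to Marstrand \cite{Mar}: a set of finite $a$-dimensional measure, with $a>n-1$, has positive upper density in every open cone at almost all of its points, see \cite[Chapter 11]{Mat}. In this paper we study what becomes of these two statements in Carnot groups.

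Let $\G$ be a Carnot group of step $s$, with Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$, identity element $0$, dilations $\delta_t$ and homogeneous dimension $Q$. Balls, Hausdorff measures and dimensions refer to the Carnot--Carath\'eodory distance. The following definition is from \cite{DLMV}.

\begin{defn}
A \emph{cone} is a non-empty set $C\subseteq\G$ with $\delta_tC=C$ for all $t>0$. A set $\Gamma\subseteq\G$ has the \emph{$C$-cone property} if
\[
\Gamma\cap pC=\emptyset\qquad\text{for every }p\in\Gamma.
\]
Given $g\neq0$, we say that $\Gamma$ has a \emph{cone property around $g$} if this holds for some open cone $C$ containing $g$. We say that $\Gamma$ has a \emph{cone property} if it has one around some $g\neq0$.
\end{defn}

This notion arose in the rectifiability problem for sets of finite perimeter. De Giorgi's theorem was extended to groups of step $2$ by Franchi, Serapioni and Serra Cassano \cite{FSSC}, and partial results in higher step were obtained in \cite{AKLD}. Don, Le Donne, Moisala and Vittone \cite{DLMV} then proved that, in every Carnot group, a reduced boundary is a countable union of sets with a cone property, and they proposed this as a notion of rectifiability. If the cone contains a \emph{horizontal} point, that is, a point of $\exp(\g_1)$, one recovers subsets of intrinsic Lipschitz graphs. For other cones they left open whether the new notion is really weaker.

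Verzellesi \cite{Ver} has recently proved De Giorgi's theorem in all Carnot groups. Thus the two notions cannot be told apart on reduced boundaries. His proof works directly with the perimeter and does not address general sets with a cone property. Our main result shows that such sets can be much larger than hypersurfaces.

\begin{thm}\label{t:main}
Let $\G$ be a Carnot group of step $s\geq2$, and let $Q-\kappa(\G)$ be the supremum of the Hausdorff dimensions of the subsets of $\G$ with a cone property. Then
\[
\varepsilon(s)\leq\kappa(\G)\leq\min\Big\{\frac12,\frac1{\log s}\Big\},
\]
where $\varepsilon(s)>0$ depends only on $s$. One can take $\varepsilon(2)=1/3$.
\end{thm}

Hence the Euclidean value $\kappa=1$ characterizes the abelian groups. Along a sequence of Carnot groups, $\kappa(\G)$ tends to $0$ if and only if the step tends to infinity. In the first Heisenberg group, where hypersurfaces have dimension $3$, the supremum lies between $7/2$ and $11/3$.

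The failure is not confined to special cones, nor to sets of infinite $\HH^{Q-1}$-measure. We call a set \emph{purely unrectifiable} if it meets every intrinsic Lipschitz graph of codimension one in an $\HH^{Q-1}$-null set.

\begin{thm}\label{t:directions}
Let $\G$ be a Carnot group and let $g\in\G\setminus[\G,\G]$. The following are equivalent.
\begin{enumerate}[(i)]
\item The point $g$ is horizontal.
\item Every set with a cone property around $g$ lies in an intrinsic Lipschitz graph.
\item Every set with a cone property around $g$ has Hausdorff dimension at most $Q-1$.
\item No compact, Ahlfors $(Q-1)$-regular, purely unrectifiable set has a cone property around $g$.
\end{enumerate}
In particular, in every non-abelian Carnot group the notion of rectifiability of \cite{DLMV} is strictly weaker than intrinsic Lipschitz rectifiability.
\end{thm}

Both theorems rest on an exact formula, which expresses the critical dimension through a question on sets of positive Haar measure. We write $B_r$ for the closed ball of radius $r$ at $0$, and $\mu$ for the Haar measure with $\mu(B_1)=1$.

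\begin{defn}\label{d:kappa}
Let $g\neq0$ and $I\subseteq(0,\infty)$. A set $A\subseteq\G$ is \emph{$I$-free} (for $g$) if $A\cap A\,\delta_tg=\emptyset$ for all $t\in I$. The \emph{recurrence exponent} of $g$ is
\[
\kappa(g)\coloneqq\liminf_{r\to0}\frac{\log m_g(r)}{\log r},\qquad
m_g(r)\coloneqq\sup\{\mu(A):A\subseteq B_1\text{ compact and $[r,\infty)$-free}\}.
\]
\end{defn}

\begin{thm}\label{t:formula}
Let $\G$ be a Carnot group and let $g\neq0$.
\begin{enumerate}[(i)]
\item Every set with a cone property around $g$ has Hausdorff dimension at most $Q-\kappa(g)$.
\item If $0<a<Q-\kappa(g)$, some compact Ahlfors $a$-regular set has a cone property around $g$.
\item If $a>Q-\kappa(g)$, $E$ is a Borel set with $\HH^a(E)<\infty$, and $C$ is an open cone containing $g$, then
\[
\limsup_{r\to0}r^{-a}\HH^a(E\cap pC\cap pB_r)>0\qquad\text{for $\HH^a$-almost every }p\in E.
\]
\end{enumerate}
\end{thm}

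It follows that $\kappa(\G)=\inf_{g\neq0}\kappa(g)$, and that the conical density theorem holds for all open cones when $a>Q-\kappa(\G)$ and fails when $0<a<Q-\kappa(\G)$.

Our examples are totally disconnected. The last result shows that a topological assumption restores the Euclidean picture. It can be read as a converse to the main theorem of \cite{DLMV}.

\begin{thm}\label{t:separating}
Let $\Gamma\subseteq\G$ be a closed set with a cone property such that $\G\setminus\Gamma$ is disconnected. Then $\Gamma$ is the measure-theoretic boundary of a set of locally finite perimeter. Consequently, it is covered by countably many intrinsic $C^1$ hypersurfaces up to an $\HH^{Q-1}$-null set.
\end{thm}

The second sentence of Theorem~\ref{t:separating} is the only place where we use \cite{Ver}.

The orbit $t\mapsto\delta_tg$ is a polynomial curve, so Definition~\ref{d:kappa} belongs to the continuous Furstenberg--S\'ark\"ozy theory. The closest earlier results are Euclidean. Kuca, Orponen and Sahlsten \cite{KOS} proved that planar sets of almost full dimension contain two points differing by $(t,t^2)$, using the parabolic metric. Bruce and Pramanik \cite{BP} treated curves of finite type, and Chen and Miao \cite{CM} gave gap estimates for sets of positive measure. We also borrow several ideas. Intersecting sets that avoid different scales is a device from the study of excluded distances, see \cite{Bukh}. The exponent $1/2$ comes from the trace-zero lattices used by Pohoata \cite{Poh} in the minimal distance problem. The lower bounds on $\kappa$ follow the positivity method of \cite{KMF}, applied to real polynomial curves in \cite{BMK}, together with the smoothing property of curves in nilpotent groups due to Christ \cite{Christ} and to Ricci and Stein \cite{RS}.

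The paper is organized as follows. Section~\ref{s:prel} collects the background. In Section~\ref{s:formula} we construct self-similar sets with a cone property and prove Theorem~\ref{t:formula}. Sections~\ref{s:upper} and~\ref{s:lower} bound the recurrence exponent from above and from below. Section~\ref{s:proofs} contains the proofs of Theorems~\ref{t:main} and~\ref{t:directions}, and Section~\ref{s:sep} deals with separating sets.

\section{Preliminaries}\label{s:prel}
We denote by $d$ the Carnot--Carath\'eodory distance and set $\|p\|\coloneqq d(0,p)$ and $B(p,r)\coloneqq pB_r$. The measure $\mu$ is bi-invariant, it is a multiple of the Lebesgue measure in exponential coordinates, and $\mu(B_r)=r^Q$. For $g\in\G$ we write $\log g=g_1+\dots+g_s$ with $g_i\in\g_i$, so that
\[
\delta_tg=\exp(tg_1+t^2g_2+\dots+t^sg_s).
\]
The commutator subgroup is $\{g:g_1=0\}$. The Lebesgue measure of a Euclidean set $A$ is $|A|$.

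If $A$ is $I$-free, then so are its left translates, and $\delta_\lambda A$ is $\lambda I$-free. Moreover $0\leq\kappa(g)\leq Q$, because $B_{r\|g\|/3}$ is $[r,\infty)$-free. Replacing $g$ by $\delta_\lambda g$ changes neither $\kappa(g)$ nor the cones containing $g$, so we may assume $\|g\|=1$ whenever convenient.

If $C$ is an open cone and $\Gamma$ has the $C$-cone property, then so does $\overline\Gamma$. Also, $\Gamma$ has the $C^{-1}$-cone property.

All intrinsic Lipschitz graphs below are entire and of codimension one, as in \cite[Definition 1.1 and Section 5]{DLMV}. We only need two facts about them.
\begin{enumerate}[(L1)]
\item A set with a cone property around a horizontal point is contained in an intrinsic Lipschitz graph, see \cite[Remark 5.1]{DLMV} and \cite[Proposition 3.4]{Vit}.
\item An intrinsic Lipschitz graph is closed, connected, unbounded and Ahlfors $(Q-1)$-regular. Indeed, it is the graph of a continuous function on a subgroup, and we refer to \cite[Section 3]{FS} for the continuity and for the measure estimates.
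\end{enumerate}

\section{Self-similar sets with a cone property}\label{s:formula}
The next proposition turns one set that avoids a compact arc of the orbit of $g$ into a fractal that avoids a conical neighborhood of the whole orbit. No bound on the fineness of the initial set is required.

\begin{prop}\label{p:fractal}
Let $g\neq0$, $r\in(0,1)$ and $b>0$. Let $W=W^{-1}$ be a compact neighborhood of $0$ containing $\delta_tg$ for $0<t\leq1$. Assume that $A\subseteq W$ is compact and $[r,1]$-free, and that
\begin{equation}\label{e:hyp}
\mu(A)>r^b\mu(W^6).
\end{equation}
Then, for $0<a<Q-b$, there is a compact Ahlfors $a$-regular set $\Gamma$ with a cone property around $g$. Moreover, there is $\rho\in(0,1/4]$ such that
\begin{equation}\label{e:gap}
d(p,q)\notin(\rho^k,4\rho^k)\qquad\text{for all $p,q\in\Gamma$ and all integers }k\geq1.
\end{equation}
\end{prop}

\begin{proof}
After applying a dilation to $g$, $W$ and $A$, we can assume that $\|g\|=1$.

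\emph{Step 1: a free set of positive density.}
The compact sets $A^{-1}A$ and $\{\delta_tg:r\leq t\leq1\}$ are disjoint. Hence there is $\eta\in(0,1/4]$ such that $B_\eta\subseteq W$ and $AB_\eta$ is $[r,1]$-free. Let $Z\subseteq\G$ be maximal among the sets for which the translates $zW^3$, $z\in Z$, are pairwise disjoint. Then $ZW^6=\G$. Put $\widehat A\coloneqq ZA$.

The set $\widehat AB_\eta$ is $[r,1]$-free. Indeed, if $x\in zAB_\eta$ and $t\leq1$, then $x\,\delta_tg\in zW^3$, and this set does not meet $z'AB_\eta$ for $z'\neq z$. If $W^6\subseteq B_{R_0}$, then $Z\cap B_{R-R_0}$ has at least $(R-2R_0)^Q/\mu(W^6)$ points for $R>2R_0$. By \eqref{e:hyp}, the set $F=\widehat A$ therefore satisfies
\begin{equation}\label{e:dens}
\liminf_{R\to\infty}R^{-Q}\mu(F\cap B_R)>r^b,
\end{equation}
and so do all its dilates.

\emph{Step 2: intersection of many scales.}
Let $F$ be a Borel set satisfying \eqref{e:dens} and let $E\subseteq B_1$ be Borel. Since $B_{R-1}\subseteq B_Rp$ for $p\in E$,
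\[
\int_{B_R}\mu(E\cap h^{-1}F)\,d\mu(h)=\int_E\mu(F\cap B_Rp)\,d\mu(p)\geq\mu(E)\,\mu(F\cap B_{R-1}).
\]
Taking $R$ large, we find a left translate of $F$ that meets $E$ in measure at least $r^b\mu(E)$. Fix a large integer $J$ and let $\sigma\coloneqq r^J$. Applying this observation $J$ times, we obtain $h_0,\dots,h_{J-1}\in\G$ such that
\[
E\coloneqq B_{1/4}\cap\bigcap_{j=0}^{J-1}h_j\,\delta_{r^j}\widehat A\qquad\text{satisfies}\qquad\mu(E)\geq4^{-Q}\sigma^b.
\]
For each $j<J$, the set $EB_{\eta\sigma}$ lies in $h_j\delta_{r^j}(\widehat AB_\eta)$, which is $[r^{j+1},r^j]$-free. Thus $EB_{\eta\sigma}$ is $[\sigma,1]$-free.

\emph{Step 3: the self-similar set.}
Let $\{p_1,\dots,p_N\}$ be a maximal subset of $E$ with mutual distances at least $2\sigma$. Then $N\geq8^{-Q}\sigma^{b-Q}$. Set $\rho\coloneqq N^{-1/a}$. Since $a<Q-b$, we have $\rho\leq\eta\sigma$ if $J$ is large. The similarities $f_i(x)\coloneqq p_i\,\delta_\rho x$ map $B_{1/2}$ into
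\[
B(p_i,\rho/2)\subseteq B_{1/2}\cap EB_{\eta\sigma}.
\]
Let $\Gamma=\bigcup_if_i(\Gamma)\subseteq B_{1/2}$ be their attractor. The pieces $f_i(\Gamma)$ have mutual distances at least $2\sigma-\rho\geq\sigma\geq4\rho$. Therefore two points of $\Gamma$ are at distance at most $\rho^k$ if they lie in the same piece of generation $k$, and at least $4\rho^k$ otherwise. This proves \eqref{e:gap}. The measure that gives mass $N^{-k}=\rho^{ka}$ to each piece of generation $k$ shows that $\Gamma$ is Ahlfors $a$-regular.

Consider the compact set
\[
D\coloneqq\{x^{-1}y:x\in f_i(\Gamma),\ y\in f_j(\Gamma),\ i\neq j\}.
\]
Its points have norm in $[\sigma,1]$. Since $\|\delta_tg\|=t$ and $\Gamma\subseteq EB_{\eta\sigma}$ is $[\sigma,1]$-free, $D$ contains no point $\delta_tg$. It follows that
\[
C\coloneqq\G\setminus\Big(\{0\}\cup\bigcup_{t>0}\delta_tD\Big)
\]
is an open cone containing $g$. Finally, $f_i(x)^{-1}f_i(y)=\delta_\rho(x^{-1}y)$. Hence, for distinct $p,q\in\Gamma$, we have $p^{-1}q\in\delta_{\rho^k}D$, where $k\geq 0$ is the last generation in which $p$ and $q$ lie in the same piece. So $\Gamma$ has the $C$-cone property.
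\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
We assume that $\|g\|=1$.

(i) It suffices to consider a compact set $\Gamma\subseteq B_{1/2}$ with the $C$-cone property, where $C\ni g$ is an open cone. Choose $K$ with $B_{1/K}\,g\,B_{1/K}\subseteq C$. For $r\leq1/2$, the set $\Gamma B_r\subseteq B_1$ is $[Kr,\infty)$-free. Indeed, if $xu\,\delta_tg=yv$ with $x,y\in\Gamma$, $u,v\in B_r$ and $t\geq Kr$, then
\[
x^{-1}y=\delta_t\big(\delta_{1/t}u\cdot g\cdot\delta_{1/t}v^{-1}\big)\in C,
\]
which is impossible. Thus $\mu(\Gamma B_r)\leq m_g(Kr)\leq r^{\kappa(g)-o(1)}$ as $r\to0$. The upper Minkowski dimension of $\Gamma$ is then at most $Q-\kappa(g)$.

(ii) Choose $b$ with $\kappa(g)<b<Q-a$. There is $r\in(0,1)$ with $m_g(r)>6^Qr^b$, and Proposition~\ref{p:fractal} applies with $W=B_1$.

(iii) Recall that a Borel set of finite $\HH^a$-measure has positive and finite upper $a$-density at almost all of its points \cite[2.10.19]{Fed}. Suppose that the conclusion fails. By Egorov's theorem there is a compact set $F\subseteq E$ with $\HH^a(F)>0$ such that, uniformly for $p\in F$ and as $r\to0$,
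\begin{equation}\label{e:egorov}
\HH^a(F\cap pB_r)=O(r^a),\qquad\HH^a(F\cap pC\cap pB_r)=o(r^a).
\end{equation}
Choose $p_0\in F$ and $r_k\to0$ with $\inf_kr_k^{-a}\HH^a(F\cap p_0B_{r_k})>0$. Let $\nu_k$ be the restriction of $\HH^a$ to $F_k\coloneqq\delta_{1/r_k}(p_0^{-1}F)$. A subsequence converges weakly to a measure $\nu\neq0$ with $\nu(B(x,r))\leq Mr^a$ for some $M$ and all $x,r$. So $\spt\nu$ has dimension at least $a$.

By (i), there are $x,y\in\spt\nu$ with $x^{-1}y\in C$. Take bounded open neighborhoods $U$ of $x$ and $V$ of $y$ with $U^{-1}V\subseteq C$. For large $k$ there is a point $x_k\in F_k\cap U$, and $V\subseteq x_kC$. Then \eqref{e:egorov} gives $\nu_k(V)\to0$, which contradicts $y\in\spt\nu$.
\end{proof}

Proposition~\ref{p:fractal} and Theorem~\ref{t:formula}(i) together yield the following.

\begin{corollary}\label{c:finite}
Under the assumptions of Proposition~\ref{p:fractal}, one has $\kappa(g)\leq b$.
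\end{corollary}

\section{Large sets avoiding an orbit}\label{s:upper}
We first study a commutative model. For a finite set $\Lambda$ of positive integers, let $c_\Lambda(t)\coloneqq(t^\lambda)_{\lambda\in\Lambda}\in\R^\Lambda$. Let $m_\Lambda(r)$ be the supremum of $|A|$ over the compact sets $A\subseteq[0,1]^\Lambda$ such that $c_\Lambda(t)\notin A-A$ for all $t\geq r$, and put
\[
\kappa_\Lambda\coloneqq\liminf_{r\to0}\frac{\log m_\Lambda(r)}{\log r}.
\]

\begin{lemma}\label{l:bohr}
Let $\alpha,\tau\in(0,1)$. If a real polynomial $P(t)=\sum_{\lambda\in\Lambda}a_\lambda t^\lambda$ satisfies $\alpha\leq P\leq1-\alpha$ on $[\tau,1]$, then $\kappa_\Lambda\leq\log\alpha/\log\tau$.
\end{lemma}

\begin{proof}
Define $\ell_j(v)\coloneqq\sum_\lambda a_\lambda\tau^{-j\lambda}v_\lambda$. For $t\in[\tau^{j+1},\tau^j]$ we have $\ell_j(c_\Lambda(t))=P(\tau^{-j}t)\in[\alpha,1-\alpha]$. Given $J\geq1$ and $\theta\in[0,1]^J$, let
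\[
A_\theta\coloneqq\{v\in[0,1]^\Lambda:\ell_j(v)\in\theta_j+[0,\alpha)+\Z\text{ for }j=0,\dots,J-1\}.
\]
On $A_\theta-A_\theta$ each $\ell_j$ takes values in $(-\alpha,\alpha)+\Z$. So this set does not contain $c_\Lambda(t)$ for $\tau^J\leq t\leq1$, and it clearly does not for $t>1$. The average of $|A_\theta|$ over $\theta$ is $\alpha^J$. By inner regularity, $m_\Lambda(\tau^J)\geq\alpha^J$ for every $J$.
\end{proof}

\begin{prop}\label{p:model}
For all integers $k,s\geq2$ one has
\[
\kappa_{\{1,k\}}<1,\qquad\kappa_{\{1,\dots,s\}}\leq\frac1{\log s},\qquad\kappa_{\{1,2\}}\leq\frac12.
\]
\end{prop}

\begin{proof}
\emph{First inequality.} Let $M\coloneqq\max_{[0,1]}(x-x^k)\in(0,1)$. Fix $\beta\in(M,1)$ and $\theta\in(M/\beta,1)$, and set
\[
P(t)\coloneqq\frac{1-\alpha}M(\beta t-\beta^kt^k).
\]
On $[0,1]$ this polynomial is concave and at most $1-\alpha$. As $\alpha\to0$, the value $P(1)$ has a positive limit and $P(\theta\alpha)/\alpha\to\theta\beta/M>1$. Hence $P\geq\alpha$ on $[\theta\alpha,1]$ for small $\alpha$. Lemma~\ref{l:bohr} gives $\kappa_{\{1,k\}}\leq\log\alpha/\log(\theta\alpha)<1$.

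\emph{Second inequality.} Let $T_s$ be the Chebyshev polynomial of degree $s$. Let $u\in(0,2)$ solve $\cosh u=3$, and put $x_0\coloneqq\cosh(u/s)$, so that $T_s(x_0)=3$. The polynomial
\[
P(t)\coloneqq\frac12-\frac16T_s\big(x_0-(x_0+1)t\big)
\]
vanishes at $0$. It takes values in $[1/3,2/3]$ on $[\tau,1]$, where
\[
\tau\coloneqq\frac{x_0-1}{x_0+1}=\tanh^2\frac u{2s}<\frac1{s^2}.
\]
Lemma~\ref{l:bohr} gives $\kappa_{\{1,\dots,s\}}\leq\log3/(2\log s)\leq1/\log s$.

\emph{Third inequality.} We use the trace-zero construction of \cite{Poh}. Fix a totally real number field $K\subseteq\R$ of degree $q\geq2$; such fields exist for arbitrarily large $q$. Let $\mathcal O(M)$ be the set of integers of $K$ all of whose conjugates have absolute value at most $M$. A nonzero algebraic integer has norm of absolute value at least $1$, whence
\begin{equation}\label{e:liouville}
|z|\geq M^{1-q}\qquad\text{for }z\in\mathcal O(M)\setminus\{0\}.
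\end{equation}
For large $M$, let $X\coloneqq\mathcal O(M)$ and $Y\coloneqq\{z\in\mathcal O(M^2):\operatorname{Tr}z=0\}$. Counting points in lattices of ranks $q$ and $q-1$, we get $\#X\geq cM^q$ and $\#Y\geq cM^{2q-2}$. Here and below $c>0$ depends only on $K$. Put
\[
r\coloneqq\tfrac12(6M^2)^{-q},\qquad A\coloneqq(M^{-1}X\times M^{-2}Y)+[0,r]^2\subseteq[-1,2]^2.
\]
By \eqref{e:liouville} the squares forming $A$ are disjoint. So $|A|\geq cM^{3q-2}r^2\geq cr^{1/2+1/q}$.

Suppose that $(t,t^2)\in A-A$ with $t>r$. Then there are $u\in X-X$ and $v\in Y-Y$ with $|t-u/M|\leq r$ and $|t^2-v/M^2|\leq r$. In particular $u\neq0$ and, since $|u|\leq2M$,
\[
M^{-2}|u^2-v|\leq r(4+r)+r\leq6r.
\]
On the other hand $u^2-v\in\mathcal O(6M^2)$, and this number is not zero because its trace is $\operatorname{Tr}u^2>0$. So \eqref{e:liouville} gives $M^{-2}|u^2-v|\geq12r$, a contradiction. Restricting $A$ to one of nine unit squares, we obtain $m_{\{1,2\}}(2r)\geq cr^{1/2+1/q}$. We conclude by letting first $M$ and then $q$ tend to infinity.
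\end{proof}

We transfer these bounds to $\G$ in two ways. The first uses a commutative quotient of a subgroup.

\begin{lemma}\label{l:subgroup}
Assume that $g_1\neq0$ and that $g$ is not horizontal. Let $k\geq2$ be the least index with $g_k\neq0$. Then $\kappa(g)\leq\kappa_{\{1,k\}}$.
\end{lemma}

\begin{proof}
The space $\mathfrak h\coloneqq\R g_1\oplus\g_k\oplus\dots\oplus\g_s$ is a subalgebra, and $[\mathfrak h,\mathfrak h]\subseteq\bigoplus_{i>k}\g_i$. Choose a linear map $\mathfrak h\to\R^2$ that vanishes on $\bigoplus_{i>k}\g_i$ and sends $g_1,g_k$ to $(1,0),(0,1)$. It defines a homomorphism $\ell$ from $H\coloneqq\exp\mathfrak h$ to $\R^2$ with $\ell(\delta_tg)=(t,t^k)$. The projection $\G\to\G/H$ has a continuous section \cite[Section 1.2]{CG}. So there is a continuous map $\Pi\colon\G\to\R^2$ with $\Pi(ph)=\Pi(p)+\ell(h)$ for $p\in\G$ and $h\in H$.

Let $A_0$ be admissible in the definition of $m_{\{1,k\}}(r)$. For $v\in\R^2$, the compact set $A_v\coloneqq B_1\cap\Pi^{-1}(A_0+v)$ is $[r,\infty)$-free. It is empty unless $v$ lies in the bounded set $\Pi(B_1)-[0,1]^2$, and $\int\mu(A_v)\,dv=|A_0|$. Hence $m_g(r)\geq c\,m_{\{1,k\}}(r)$, with $c>0$ independent of $r$.
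\end{proof}

A general Carnot group need not offer a convenient commutative quotient involving all the layers. We use instead that, near the identity and in the Euclidean sense, every Lie group is almost commutative. This is enough because Corollary~\ref{c:finite} only requires a compact arc of the orbit to be avoided.

\begin{lemma}\label{l:cube}
If $\G$ has step $s$, then $\inf_{g\neq0}\kappa(g)\leq\kappa_{\{1,\dots,s\}}$.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_n$ be a basis of $\g$ with $Y_i\in\g_i$ for $i\leq s$. Fix $b>\kappa_{\{1,\dots,s\}}$. There are $r\in(0,1)$ and a set $A_0$, admissible for $m_{\{1,\dots,s\}}(r)$, with $|A_0|>14^nr^b$. For $\epsilon>0$ define $\phi(x)\coloneqq\exp(\epsilon\sum_ix_iY_i)$ and
\[
g\coloneqq\exp\big(\epsilon(Y_1+\dots+Y_s)\big),\qquad W\coloneqq\phi([-1,1]^n),\qquad A\coloneqq\phi(A_0\times[0,1]^{n-s}).
\]
Notice that $\delta_tg=\phi(t,\dots,t^s,0,\dots,0)$. By the Baker--Campbell--Hausdorff formula, in the coordinates $\phi$ the group law is $x+y+O(\epsilon)$, uniformly on bounded sets. By compactness, for small $\epsilon$ the set $A$ is $[r,1]$-free and $W^6\subseteq\phi([-7,7]^n)$. Then $\mu(A)/\mu(W^6)\geq14^{-n}|A_0|>r^b$, and Corollary~\ref{c:finite} gives $\kappa(g)\leq b$.
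\end{proof}

\section{Recurrence along an orbit}\label{s:lower}
In this section we bound $\kappa(g)$ from below, uniformly in $g$. To obtain constants that depend only on the step, we work in the free nilpotent Lie group $\mathbb F$ of step $s$ on $s$ generators $Y_1,\dots,Y_s$. We denote its Lie algebra by $\mathfrak f$ and set
\[
\gamma(t)\coloneqq\exp(tY_1+t^2Y_2+\dots+t^sY_s).
\]
Fix a smooth probability density $\psi$ supported in $[1,2]$. The following lemma is a form of the smoothing principle of \cite{Christ,RS}. We include a proof.

\begin{lemma}\label{l:smooth}
There are $C>0$ and $\beta\in(0,1]$, depending only on $s$, with the following property. If $\pi$ is a unitary representation of $\mathbb F$ and $T\coloneqq\int\psi(t)\pi(\gamma(t))\,dt$, then
\[
\|(I-\pi(\gamma(t)))T\|\leq Ct^\beta\qquad\text{for }0<t\leq2.
\]
\end{lemma}

\begin{proof}
For a word $\mathbf t=(t_1,\dots,t_{2N})\in\R^{2N}$, let
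\[
\Phi(\mathbf t)\coloneqq\gamma(t_1)\gamma(t_2)^{-1}\cdots\gamma(t_{2N-1})\gamma(t_{2N})^{-1}.
\]
Let $V(\mathbf t)\subseteq\mathfrak f$ be the image of the differential of $\Phi$ at $\mathbf t$, right-translated to the identity. For concatenated words, $V(\mathbf t\mathbf u)=V(\mathbf t)+\Ad_{\Phi(\mathbf t)}V(\mathbf u)$. Choose $N$ and $\mathbf t$ so that $V\coloneqq V(\mathbf t)$ has the largest possible dimension. Appending the reversed word, we may assume that $\Phi(\mathbf t)$ is the identity. For every word $\mathbf u$, maximality then gives
\[
V=V(\mathbf t\mathbf u\mathbf t)=V+V(\mathbf u)+\Ad_{\Phi(\mathbf u)}V.
\]
Take $\mathbf u=(t,0)$. We find that $V$ is invariant under all the unipotent maps $\Ad_{\gamma(t)}$. It is therefore invariant under their logarithms, hence under each $\operatorname{ad}_{Y_i}$, and so it is an ideal. We also find that $V$ contains $\gamma'(t)\gamma(t)^{-1}$. Thus $\gamma$ is constant modulo $\exp V$, which forces $V=\mathfrak f$.

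Appending more letters, we may assume that $N$ is a power of $2$. The right-translated differential of $\Phi$ on $\R^{2N}$ is a matrix of polynomials with a maximal minor $J\not\equiv0$. By Cramer's rule, for each $Y\in\mathfrak f$ there is a polynomial vector field $\xi_Y$ on $\R^{2N}$, linear in $Y$, such that
\[
\xi_Y(\varphi\circ\Phi)=J\cdot(Y^R\varphi)\circ\Phi\qquad\text{for all }\varphi\in C^\infty(\mathbb F),
\]
where $Y^R$ is the right-invariant field defined by $Y$.

Let $\Psi(\mathbf t)\coloneqq\prod_i\psi(t_i)$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and let $0<\epsilon\leq1$. For smooth $\varphi$ with $|\varphi|\leq1$, an integration by parts gives
\[
\Big|\int(Y^R\varphi)(\Phi)\,\Psi\,\chi(J/\epsilon)\Big|\leq\int\Big|\operatorname{div}\Big(\frac{\Psi\,\chi(J/\epsilon)}J\,\xi_Y\Big)\Big|\leq\frac{C|Y|}{\epsilon^2}.
\]
Since $J$ is a nonzero polynomial, $|\{|J|\leq2\epsilon\}\cap[1,2]^{2N}|\leq C\epsilon^\theta$ for some $\theta\in(0,1]$. Apply the previous estimate to the functions $\varphi(\exp(uY)\,\cdot\,)$ and integrate over $u\in[0,1]$. We obtain
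\[
\Big|\int\big(\varphi(\exp(Y)\Phi)-\varphi(\Phi)\big)\Psi\Big|\leq C\big(|Y|\epsilon^{-2}+\epsilon^\theta\big).
\]
Choose $Y=\log\gamma(t)$ and $\epsilon=(t/2)^{1/4}$. It follows that the measure $\nu\coloneqq\Phi_\#(\Psi\,d\mathbf t)$ and its left translate by $\gamma(t)$ differ by at most $Ct^{\theta/4}$ in total variation.

Put $S\coloneqq TT^*$ and $R\coloneqq I-\pi(\gamma(t))$. Then $S^N=\int\pi\,d\nu$, so $\|RS^N\|\leq Ct^{\theta/4}$. Finally,
\[
\|RT\|^2=\|RSR^*\|\leq2\|RS\|,\qquad\|RS^m\|^2=\|RS^{2m}R^*\|\leq2\|RS^{2m}\|.
\]
Iterating over $m=1,2,4,\dots,N/2$, we get the claim with $\beta=\theta/(8N)$.
\end{proof}

\begin{prop}\label{p:lower}
There is $\varepsilon(s)>0$ such that $\kappa(g)\geq\varepsilon(s)$ for every Carnot group $\G$ of step $s$ and every $g\in\G\setminus\{0\}$.
\end{prop}

\begin{proof}
Assume that $\|g\|=1$. In this proof $C$ and $C_1$ depend only on $s$. On $L^2(\G)$ consider the operators
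\[
U_tf(p)\coloneqq f(p\,\delta_tg),\qquad T_k\coloneqq\int\psi(t)U_{2^{-k}t}\,dt,\qquad S_k\coloneqq\frac{T_k+T_k^*}2.
\]
Each of the two assignments $Y_i\mapsto2^{-ki}g_i$ and $Y_i\mapsto-2^{-ki}g_i$ defines a homomorphism $\mathbb F\to\G$. Composing with right translations, we get two unitary representations of $\mathbb F$, in which $\gamma(t)$ acts as $U_{2^{-k}t}$ and as $U_{2^{-k}t}^*$, respectively. We apply Lemma~\ref{l:smooth} to both, and recall that $\|(I-U)v\|=\|(I-U^*)v\|$ for unitary $U$. With $\alpha\coloneqq\beta/2$, this gives
\begin{equation}\label{e:orth}
\|(I-S_j)S_k\|\leq C2^{-2\alpha(j-k)}\qquad\text{for }j\geq k.
\end{equation}

Let $A\subseteq B_1$ be compact and $[2^{-n},\infty)$-free, and let $f\coloneqq\one_A$. Then
\begin{equation}\label{e:zero}
\langle S_kf,f\rangle=0\qquad\text{for }0\leq k\leq n.
\end{equation}
We decompose $f$ according to the bounded self-adjoint operator
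\[
L\coloneqq I+\sum_{j=0}^n2^{\alpha j}(I-S_j)\geq I.
\]
For $j\geq0$, let $\Pi_j$ be the spectral projection of $L$ on $[2^{\alpha j},2^{\alpha(j+1)})$. Put $f_j\coloneqq\Pi_jf$ and $e_j\coloneqq\|f_j\|^2$.

Fix $0\leq k\leq n$. By \eqref{e:orth} we have $\|S_kL\|=\|LS_k\|\leq C2^{\alpha k}$, whence
\[
\|S_kf_j\|\leq C2^{-\alpha(j-k)}\|f_j\|.
\]
Since $0\leq I-S_k\leq2I$ and $2^{\alpha k}(I-S_k)\leq L$, we also have
\[
\|(I-S_k)f_j\|^2\leq2\langle(I-S_k)f_j,f_j\rangle\leq C2^{-\alpha(k-j)}\|f_j\|^2.
\]
Therefore the self-adjoint operator $D_k\coloneqq S_k-\sum_{j\leq k}\Pi_j$ satisfies $\|D_kf_j\|\leq C2^{-\alpha|j-k|/2}\|f_j\|$ for all $j$. We let $D_k$ act on either side of the scalar product and take the geometric mean of the two bounds, to get
\[
|\langle D_kf_i,f_j\rangle|\leq C2^{-\alpha(|i-k|+|j-k|)/4}\|f_i\|\,\|f_j\|.
\]
By \eqref{e:zero} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:hole}
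\sum_{j\leq k}e_j=|\langle D_kf,f\rangle|\leq C\sum_j2^{-\alpha|j-k|/4}e_j\qquad\text{for }0\leq k\leq n.
\end{equation}
For $k>n$ we use the trivial bound $\sum_{j\leq k}e_j\leq\mu(A)$.

Let $0<\varepsilon\leq\alpha/8$ and $\Sigma\coloneqq\sum_j2^{-\varepsilon j}e_j$. Multiplying these inequalities by $2^{-\varepsilon k}$ and summing over $k\geq0$, we obtain
\[
\frac\Sigma{1-2^{-\varepsilon}}\leq C_1\Sigma+\frac{2^{-\varepsilon n}\mu(A)}{1-2^{-\varepsilon}},
\]
where $C_1$ does not depend on $\varepsilon$. Fix $\varepsilon=\varepsilon(s)$ so small that $C_1(1-2^{-\varepsilon})\leq1/2$. Then $\Sigma\leq2^{1-\varepsilon n}\mu(A)$.

Finally, let $\varphi$ be a compactly supported Lipschitz function equal to $1$ on $B_1$. Since $d(p,p\,\delta_tg)=t$, we have $\|(I-S_j)\varphi\|=O(2^{-j})$. As $\alpha<1$, it follows that $\langle L\varphi,\varphi\rangle\leq M$ with $M$ independent of $n$. Consequently
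\[
\mu(A)^2=\langle f,\varphi\rangle^2\leq\Sigma\cdot\sum_j2^{\varepsilon j}\|\Pi_j\varphi\|^2\leq\Sigma\,\langle L\varphi,\varphi\rangle\leq2^{1-\varepsilon n}M\mu(A).
\]
So $m_g(2^{-n})\leq2^{1-\varepsilon n}M$ for every $n$. Since $m_g$ is monotone, $\kappa(g)\geq\varepsilon$.
\end{proof}

In step $2$ we can replace this argument by an explicit computation.

\begin{lemma}\label{l:positive}
For all $a,b\in\R$ one has
\[
\omega(a,b)\coloneqq\int_0^1\cos(at+bt^2)\,t^{-2/3}(1-t)\,dt\geq0.
\]
\end{lemma}

\begin{proof}
By symmetry and continuity we may assume that $b>0$. The function $(1-|t|)_+$ is an average of characters $e^{i\theta t}$ with respect to a probability measure. By van der Corput's lemma, the integrals $\int_0^Te^{i(at+bt^2)}t^{-2/3}\,dt$ are bounded uniformly in $a$ and $T$, and they converge as $T\to\infty$. By dominated convergence and scaling, it is therefore enough to prove that
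\[
\Re F(\xi)\geq0\quad\text{for all }\xi\in\R,\qquad\text{where }F(\xi)\coloneqq\int_0^\infty e^{i(t^2-2\xi t)}t^{-2/3}\,dt.
\]
We deform the contour, using principal branches. For $u\geq0$ let $w=w(u)\coloneqq\sqrt{\xi^2+iu}$, so that $0\leq\arg w\leq\pi/4$ and $\Re w\geq|\xi|$. On the curves $t=\xi\pm w(u)$ the exponential equals $e^{-u}$.

Suppose that $\xi\leq\sqrt{\pi/2}$. On $[0,\xi+|\xi|]$ the phase lies in $[-\pi/2,0]$, so this interval gives a nonnegative contribution to $\Re F$. We move the rest of the contour to $t=\xi+w(u)$, where $0\leq\arg t\leq\pi/2$. The integrand becomes $e^{-u}t^{-2/3}\,i/(2w)$. Its argument lies in $[-\pi/12,\pi/2]$, so $\Re F(\xi)\geq0$.

Suppose now that $\xi>\sqrt{\pi/2}$. Then $F=F_1+F_2$, where $F_1$ is the integral along $t=\xi-w(u)=-iu/(\xi+w)$, and $F_2$ is the integral along the line $t=\xi+e^{i\pi/4}v$, $v\in\R$. Integrating by parts,
\[
F_1=3\int_0^\infty e^{-u}t^{1/3}\,du=3e^{-i\pi/6}\int_0^\infty e^{-u}u^{1/3}(\xi+w)^{-1/3}\,du.
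\]
We have $\Re(\xi+w)\geq2\xi$ and $|w-\xi|\leq u/(2\xi)$. Hence
\[
|(\xi+w)^{-1/3}-(2\xi)^{-1/3}|\leq(2\xi)^{-1/3}\frac u{12\xi^2}.
\]
With $G_0\coloneqq\int_0^\infty e^{-u}u^{-2/3}\,du=2.6789\ldots$, this gives
\[
\Re F_1\geq G_0\,(2\xi)^{-1/3}\Big(\frac{\sqrt3}2-\frac1{9\xi^2}\Big)\geq1.69\,\xi^{-1/3}.
\]
To bound $F_2$, set $x\coloneqq v/\xi$ and $y_\pm\coloneqq(1\pm\sqrt2x+x^2)^{-1/3}$. Then
\[
y_+y_-=(1+x^4)^{-1/3}\leq1,\qquad y_+^3+y_-^3=\frac{2(1+x^2)}{1+x^4}\leq1+\sqrt2.
\]
So $y\coloneqq y_++y_-$ satisfies $y^3-3y\leq1+\sqrt2$, which implies $y\leq2.05$. Pairing $v$ with $-v$,
\[
|F_2|\leq\xi^{-2/3}\int_\R e^{-v^2}\frac y2\,dv\leq1.025\sqrt\pi\,\xi^{-2/3}\leq1.82\,\xi^{-2/3}.
\]
Since $\xi^{1/3}>(\pi/2)^{1/6}>1.078$ and $1.69\cdot1.078>1.82$, we conclude that $\Re F(\xi)>0$.
\end{proof}

\begin{prop}\label{p:steptwo}
If $\G$ has step $2$, then $\kappa(g)\geq1/3$ for every $g\neq0$.
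\end{prop}

\begin{proof}
Let $A\subseteq B_1$ be compact and $[r,\infty)$-free, with $r<1$. For $p\in\G$ define
\[
A_p\coloneqq\{(x,y)\in[0,1]^2:p\exp(xg_1+yg_2)\in A\}.
\]
Then $\int|A_p|\,d\mu(p)=\mu(A)$, and $A_p$ is empty for $p$ outside a bounded set that does not depend on $A$. So $|A_p|\geq c\mu(A)$ for some $p$, with $c>0$ independent of $A$ and $r$. Since $g_1$ and $g_2$ commute, $(t,t^2)\notin A_p-A_p$ for $t\geq r$.

View $f\coloneqq\one_{A_p}$ as a function on the torus $\R^2/3\Z^2$ with its probability measure, and let $m\coloneqq|A_p|/9$ be its mean. The correlation $h(t)\coloneqq\langle f(\cdot+(t,t^2)),f\rangle$ is at most $m$, and it vanishes for $r\leq t\leq1$. By Parseval's identity and Lemma~\ref{l:positive},
\[
\frac94m^2=\omega(0,0)\,m^2\leq\sum_{\zeta\in\frac{2\pi}3\Z^2}|\hat f(\zeta)|^2\omega(\zeta)=\int_0^1h(t)\,t^{-2/3}(1-t)\,dt\leq3r^{1/3}m.
\]
Hence $m_g(r)=O(r^{1/3})$.
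\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:directions}}\label{s:proofs}
\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:formula} we have $\kappa(\G)=\inf_{g\neq0}\kappa(g)$. The lower bounds are Propositions~\ref{p:lower} and~\ref{p:steptwo}. If $g_1\neq0$ and $g_2\neq0$, then Lemma~\ref{l:subgroup} and Proposition~\ref{p:model} give $\kappa(g)\leq1/2$. Lemma~\ref{l:cube} and Proposition~\ref{p:model} give $\kappa(\G)\leq1/\log s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:directions}]
By (L1), (i) implies (ii). By (L2) and the definitions, (ii) implies both (iii) and (iv).

Assume that (i) fails. Lemma~\ref{l:subgroup} and Proposition~\ref{p:model} give $\kappa(g)<1$. So (iii) fails, by Theorem~\ref{t:formula}(ii). As in the proof of that statement, Proposition~\ref{p:fractal} applies with $a=Q-1$. It provides a compact Ahlfors $(Q-1)$-regular set $\Gamma$ that has a cone property around $g$ and satisfies \eqref{e:gap}. We show that $\Gamma$ is purely unrectifiable, so that (iv) fails as well.

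Let $\Sigma$ be an intrinsic Lipschitz graph and let $p\in\Gamma\cap\Sigma$. Since $\Sigma$ is connected and unbounded, for each $k\geq1$ it contains a point $q_k$ with $d(p,q_k)=2\rho^k$. By \eqref{e:gap}, the ball $B(q_k,\rho^k/2)\subseteq B(p,3\rho^k)$ does not meet $\Gamma$. By the Ahlfors regularity of $\Sigma$, this ball carries a fixed positive proportion of $\HH^{Q-1}(\Sigma\cap B(p,3\rho^k))$. Thus $\Gamma\cap\Sigma$ has no point of density one for the doubling measure $\HH^{Q-1}|_\Sigma$. The Lebesgue differentiation theorem gives $\HH^{Q-1}(\Gamma\cap\Sigma)=0$.

For the last assertion, note that a non-abelian Carnot group contains non-horizontal points outside its commutator subgroup.
\end{proof}

\begin{rmk}
The bound $\kappa(g)\leq1/2$ holds on the open dense set $\{g_1\neq0,\ g_2\neq0\}$. Hence, in a non-abelian Carnot group and for any $0<a<Q-1/2$, every open cone contains a smaller open cone $C$ such that some Ahlfors $a$-regular set has the $C$-cone property.
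\end{rmk}

\begin{rmk}
The cones used in \cite{DLMV} lie inside the semigroups $S_\nu$ generated by horizontal half-spaces. The interior of $S_\nu$ does not meet $[\G,\G]$. In the Cartan group it contains no horizontal point either, as recalled in the introduction of \cite{DLMV}. By Theorem~\ref{t:directions}, in that group every point of $\operatorname{int}(S_\nu)$ lies in an open cone that is avoided by a purely unrectifiable Ahlfors $(Q-1)$-regular set.
\end{rmk}

\begin{rmk}
We have not determined the exact value of $\kappa(\G)$ in any non-abelian group. The constant $\varepsilon(s)$ of Proposition~\ref{p:lower} is not explicit, and we do not know whether $1/\log s$ is the true order of $\kappa(\G)$.
\end{rmk}

\section{Separating sets}\label{s:sep}
Recall that a measurable set $U$ has \emph{locally finite perimeter} if the distribution $X\one_U$ is a Radon measure for every $X\in\g_1$. Its \emph{measure-theoretic boundary} is the set of points at which $U$ has neither density $0$ nor density $1$.

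\begin{proof}[Proof of Theorem~\ref{t:separating}]
Let $\Gamma$ have the $C$-cone property, with $C$ open. A connected component of an open cone is an open cone, so we may assume that $C$ is connected. Any two left translates of $C$ intersect. Indeed, for $h\in C$ and $p,q\in\G$,
\[
q^{-1}p\,\delta_th=\delta_t\big(\delta_{1/t}(q^{-1}p)\,h\big)\in C\qquad\text{for large }t.
\]
The same holds for $C^{-1}$. In particular, $\Gamma C$ is a connected subset of $\G\setminus\Gamma$. Let $U$ be a component of $\G\setminus\Gamma$ that does not contain it.

If $q\in U$, then $qC^{-1}$ does not meet $\Gamma$, for otherwise $q\in\Gamma C$. This set is connected and has $q$ in its closure, so it lies in $U$. That is,
\begin{equation}\label{e:invariant}
UC^{-1}\subseteq U.
\end{equation}
If $p\in\Gamma$, then $pC^{-1}$ is connected, does not meet $\Gamma$, and meets $qC^{-1}$. So $pC^{-1}\subseteq U$, whereas $pC\subseteq\G\setminus U$. Hence both $U$ and its complement have positive lower density at every point of $\Gamma$. Since $\partial U\subseteq\Gamma$, the measure-theoretic boundary of $U$ is exactly $\Gamma$.

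Let $h\in C^{-1}$ and $t>0$. By \eqref{e:invariant} we have $U(\delta_{t/n}h)^n\subseteq U$ for every $n$, and $(\delta_{t/n}h)^n\to\exp(th_1)$ as $n\to\infty$. Right translations act continuously on $L^1_{\mathrm{loc}}(\G)$, so $U\exp(th_1)\subseteq U$ up to a null set. Therefore the distribution $h_1\one_U$ is nonnegative, and hence it is a Radon measure. As $h$ ranges over the open set $C^{-1}$, the vectors $h_1$ span $\g_1$. Thus $U$ has locally finite perimeter.

The measure-theoretic boundary of such a set is contained in its reduced boundary up to an $\HH^{Q-1}$-null set, see \cite{Amb,AKLD}. By \cite[Theorem 1.1]{Ver}, in every Carnot group the reduced boundary is covered by countably many intrinsic $C^1$ hypersurfaces, again up to an $\HH^{Q-1}$-null set. This proves the last assertion.
\end{proof}

\end{document}
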